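\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{\mathbb P}
\newcommand{\poi}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Non-percolation in one-dimensional\\ stable Poisson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the points of a Poisson process i.i.d.\ degrees, and connect them by
the stable multi-matching of Deijfen, H\"aggstr\"om and Holroyd. We prove
that on the line all components are finite whenever the largest possible
degree $k$ is finite and at least $3$, and each of the values $3,\dots,k$
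has positive probability. Absence of percolation was previously known only
for degrees at most $2$. The result includes the case of constant degree
$3$, and it disproves a conjecture of Bj\"orklund, Falgas-Ravry and
Holmgren. Boundedness cannot be weakened to a finite moment: every degree
distribution with a power-law tail gives an infinite component, in every
dimension.
\end{abstract}

\section{Introduction}

Let $\poi$ be a Poisson process of intensity $1$ on $\RR^d$. Attach $D_x$
stubs to each point $x$, where the $D_x$ are independent copies of a
positive integer-valued random variable $D$ with law $\mu$. We are concerned
with the following way of pairing the stubs, which extends the stable
marriage of Gale and Shapley \cite{GS}.

\begin{defi}
A {\bf stable multi-matching} is a simple graph on $\poi$ in which each
point $x$ has degree $D_x$, and in which no two non-adjacent points $x,y$
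both have an edge longer than $|x-y|$.
\end{defi}

Deijfen, H\"aggstr\"om and Holroyd \cite[Proposition 2.2]{DHH} showed that
a.s.\ there is exactly one such graph, which we denote by $G$. By ergodicity,
$G$ has an infinite component with probability $0$ or $1$. In the latter
case we say that $\mu$ {\bf percolates}.

Theorem 1.2 of \cite{DHH} gives one sufficient condition in each direction.
If $d\geq2$, then $\mu$ percolates when all degrees are large enough. In any
dimension, $\mu$ does not percolate when $\PP(D\leq2)=1$ and $\PP(D=1)>0$.
The proof of the second statement depends on the components being paths and
cycles, and to our knowledge no law with $\PP(D\geq3)>0$ has been shown not
to percolate. On the line, the only laws proved to percolate are those of
Bj\"orklund, Falgas-Ravry and Holmgren \cite{BFH}, which have infinite mean.
Our main result extends both of these classes.

\begin{theorem}\label{th:main}
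Consider the stable multi-matching.
\begin{itemize}
\item[\rm(a)] Let $d=1$ and $k\geq3$. If $\PP(D\leq k)=1$ and $\PP(D=j)>0$
for $j=3,\dots,k$, then a.s.\ all components are finite.
\item[\rm(b)] Let $d\geq1$. If there is a $c>0$ such that
$\PP(D\geq2n)\geq c\,\PP(D\geq n)$ for all $n\geq1$, then a.s.\ there is an
infinite component.
\end{itemize}
\end{theorem}

Part (a) has several consequences for $d=1$.

First, together with the result of \cite{DHH}, it shows that no law on
$\{1,2,3\}$ percolates, with the possible exception of $D\equiv2$. This
answers, on the line, the question in \cite[Section 6]{DHH} of whether
non-percolation survives the addition of vertices of degree $3$. It also
confirms what the simulations of Deijfen, Holroyd and Peres \cite{DHP}
suggested for $D\equiv3$.

Second, large degrees do not help. For $d\geq2$ and any $\varepsilon>0$
there is a $k$ such that $\PP(D\geq k)>\varepsilon$ implies percolation
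\cite[Remark 4.1]{DHH}. It was conjectured in \cite[Section 3]{BFH} that the
same holds for $d=1$. By part (a) this is false for every $\varepsilon<1$.
Indeed, every law with bounded support is a limit of non-percolating laws.

Third, there are non-percolating laws with arbitrarily large mean. On the
other hand, part (b) covers power laws with any exponent, and so gives
percolating laws with mean arbitrarily close to $1$ and any prescribed
number of finite moments. Hence there is no critical value for the mean
degree, which confirms a second conjecture of \cite{BFH}.

We have not been able to treat all bounded laws. In particular the case
$D\equiv2$, for which \cite{DHP} gives strong statistical evidence of
percolation, remains open, and so does $D\equiv5$. Section
\ref{sect:further} explains where the assumption on the support enters.

Section \ref{sect:background} contains background and introduces a renewal
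process of cut points for the matching on a half-line. In Section
\ref{sect:isolated} we show that the matching on $[0,T]$ has an isolated
vertex with probability $T^{-o(1)}$, which forces this renewal process to
have polynomially many points. In Section \ref{sect:non-perc} we transfer
the cut points from the half-line to the line, and so prove Theorem
\ref{th:main} (a). Part (b) is proved in Section \ref{sect:perc}, and
Section \ref{sect:further} lists open problems.

\section{Background and preliminaries}\label{sect:background}

\subsection{Related work}

For bounded degrees, the probability that a typical point has an edge longer
than $t$ is $O(t^{-d})$; see \cite{HPPS} for degree $1$ and
\cite[Proposition 1.5]{DHP} in general. Lemma \ref{le:basic} (c) below is the
observation behind this bound. If $d=1$ and an odd degree is possible, then
for reasons of parity infinitely many edges pass over the origin
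\cite[Proposition 1.6]{DHP}. So $G$ has no cut points on the whole line, and
it resembles long-range percolation with connection probabilities of order
$|x-y|^{-2}$. For that model the outcome depends on the constant
\cite{AN,NS}. The same is true of the model of Gracar and Lees \cite{GL}, in
which edges obey the rule in Lemma \ref{le:basic} (a), but with independent
radii. Their subcritical proof also uses cut points of finite systems. In
our setting the radii depend on each other, and there is no small parameter.

We borrow several other ideas. Re-randomizing a few degrees in order to
delete an edge is the method of \cite[Section 5]{DHH}. The control of
dependence by chains of edges with monotone lengths goes back to \cite{HM}.
Our use of renewal theory was suggested by the coarsening model of Bray,
Derrida and Godr\`eche \cite{BDG}, in which the lengths of intervals remain
independent. Finally, like the argument of \cite{BFH}, the proof of Theorem
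\ref{th:main} (b) links up vertices of higher and higher degree.

\subsection{Finite configurations}

Until the end of Section \ref{sect:non-perc} we take $d=1$ and assume that
$\PP(D\leq k)=1$. A {\bf configuration} $\omega$ is a finite set of points
of $\RR$ with degrees in $\{1,\dots,k\}$, such that all distances between
points are distinct. The graph $G(\omega)$ is produced by the following {\bf
greedy algorithm}. Examine the pairs of points in order of increasing
distance, and create an edge whenever both points still have a free stub.
Some stubs may be free at the end. The {\bf radius} $R_x$ is $\infty$ if $x$
is left with a free stub, and otherwise it is the length of the longest edge
at $x$.

\begin{lemma}\label{le:basic}
Let $\omega$ be a configuration.
\begin{itemize}
\item[\rm(a)] Distinct points $x,y$ are adjacent in $G(\omega)$ if and only
if $|x-y|\leq\min\{R_x,R_y\}$.
\item[\rm(b)] Let $s\leq\infty$, and let $H$ be a graph on $\omega$ with
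edges of length at most $s$ and with $\deg_H x\leq D_x$ for all $x$. Suppose
that, whenever $x,y$ are non-adjacent in $H$ and $|x-y|\leq s$, one of them
has all its stubs used by edges of $H$ shorter than $|x-y|$. Then $H$
consists of the edges of $G(\omega)$ of length at most $s$.
\item[\rm(c)] An interval of length $r$ contains at most $k+1$ points of
radius at least $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) restates the rule of the algorithm, and (b) follows by induction
over the pairs in the order in which they are examined. The points in (c)
are pairwise adjacent by (a).
\end{proof}

With the same definition of radius, (a) also holds for the infinite graph
$G$, by the definition of stability.

\subsection{Sealed intervals}\label{sect:sealed}

For a bounded interval $J$, let $G_J$ be the output of the greedy algorithm
for the Poisson points in $J$. Call $(a,b)$ {\bf sealed} if every point $x$
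of $G_{(a,b)}$ has radius less than $b-x$. An interval without points is
sealed. Put
\[
u(t)=\PP\big((0,t)\text{ is sealed}\big),\qquad
U(t)=\sum_{n=0}^{\lfloor t\rfloor}u(n),
\]
where $u(0)=1$.

Suppose that $(a,b)$ is sealed and $c>b$. By Lemma \ref{le:basic} (b),
$G_{(a,c)}$ is the disjoint union of $G_{(a,b)}$ and $G_{(b,c)}$. In
particular $(a,c)$ is sealed if and only if $(b,c)$ is. It follows that the
integers $0=S_0<S_1<\cdots$ for which $(0,S_j)$ is sealed form a renewal
process, possibly terminating, with renewal function $U$. We call the
intervals $(S_{j-1},S_j)$, together with their points and degrees, {\bf
blocks}. If $U$ is unbounded, then the renewal process does not terminate,
and the blocks form an infinite i.i.d.\ sequence.

Let $\pi(T)$ be the probability that $G_{[0,T]}$ has an isolated vertex.

\begin{lemma}\label{le:conv}
For every positive integer $n$ we have
$\int_0^n\pi(T)\,dT\leq e^2\,U(n)^2$.
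\end{lemma}

\begin{proof}
An isolated vertex has infinite radius, so there is at most one. By Lemma
\ref{le:basic} (a), a point $z$ is isolated if and only if $R_x<|x-z|$ for
all other points $x$. In that case no edge passes over $z$. Hence, by Lemma
\ref{le:basic} (b), $z$ is isolated if and only if $(0,z)$ is sealed and
$(z,T)$ is sealed in the reflected sense. The Mecke formula gives
\[
\pi(T)=\int_0^Tu(z)\,u(T-z)\,dz,
\]
so that $\int_0^n\pi\leq(\int_0^nu)^2$. Appending an interval without points
to a sealed interval shows that $u(\lceil t\rceil)\geq e^{-1}u(t)$.
Therefore $\int_0^nu\leq e\,U(n)$.
\end{proof}

\section{Isolated vertices in a finite interval}\label{sect:isolated}

This section is devoted to the following estimate.

\begin{prop}\label{prop:isolated}
Under the assumptions of Theorem \ref{th:main} (a), we have
$\pi(T)=T^{-o(1)}$ as $T\to\infty$.
\end{prop}

With probability about $1/2$ the number of stubs in $[0,T]$ is odd, and then
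some point $z$ is left with a free stub. We will isolate $z$ by changing the
configuration in a bounded number of places. The difficulty is that many
configurations might be changed into the same one. The obvious bound on
their number is a large power of $T$, and we first prove a bound of order
$T^{o(1)}$.

In this section $\omega$ is the Poisson process on $[0,T]$ with its degrees,
$T$ is large, and $c,C,C_1$ are positive constants depending only on $\mu$.

\subsection{Re-randomization}

Fix $\theta\in[0,1)$. The intervals $[j+\theta,j+1+\theta)$, $j\in\Z$, that
meet $[0,T]$ are called {\bf cells}. There are at most $T+2$ of them.
Distances and diameters of sets of cells refer to their unions.

Define a second configuration $\widetilde\omega$ as follows. Each point of
$\omega$ is independently left unchanged, deleted, or given a fresh degree
with law $\mu$, with probability $1/3$ each. Then an independent Poisson
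process of intensity $1/3$ on $[0,T]$, with i.i.d.\ degrees of law $\mu$, is
added. The restrictions of $(\omega,\widetilde\omega)$ to different cells
are independent, and each of them is an exchangeable pair. For a set $A$ of
cells, let $(\omega^A,\widetilde\omega^A)$ be obtained by exchanging the
contents of $\omega$ and $\widetilde\omega$ in the cells of $A$. Then
\begin{equation}\label{eq:swap}
(\omega^A,\widetilde\omega^A)\stackrel{d}{=}(\omega,\widetilde\omega)
\quad\text{for every fixed }A.
\end{equation}
We write $\omega^I$ for $\omega^{\{I\}}$.

\begin{defi}
A cell $I$ is {\bf $s$-ready} for the pair $(\omega,\widetilde\omega)$ if
\begin{itemize}
\item[\rm(i)] $G(\omega)$ and $G(\omega^I)$ have the same edges of length at
most $s$, apart from edges with both endpoints in $I$, and
\item[\rm(ii)] some point in $I$ has radius greater than $s$ in
$G(\omega^I)$.
\end{itemize}
\end{defi}

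An $s$-ready cell is also $s'$-ready for $s'<s$. The next lemma says that
ready cells can be re-randomized simultaneously.

\begin{lemma}\label{le:simultaneous}
Let $A$ be a set of $s$-ready cells at mutual distances at least $1$. Then
each $I\in A$ contains a point whose radius in $G(\omega^A)$ is at least
$\min\{s,\dist(I,A\setminus\{I\})\}$.
\end{lemma}

\begin{proof}
Throughout the proof we consider only pairs at distance at most $s$. By (i),
the edges that do not lie inside a cell of $A$ are the same in $G(\omega)$
and in all the graphs $G(\omega^I)$, $I\in A$. Call these edges {\bf
common}. Their endpoints are present in $\omega^A$ and in every $\omega^I$.
We claim that $G(\omega^A)$ consists of
\begin{itemize}
\item the common edges;
\item for each $I\in A$, the edges of $G(\omega^I)$ inside $I$;
\item some {\bf extra} edges, each of which joins two different cells of $A$
and is longer than all the common edges at its endpoints.
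\end{itemize}

Run the algorithm for $\omega^A$, and assume that the claim holds for all
pairs examined before $x,y$. At this time a point in $I\in A$ has the same
edges as in the algorithm for $\omega^I$, and possibly some extra edges. A
point outside the cells of $A$ has the same edges as in each of these
algorithms. There are three cases.

Suppose that $xy$ is an edge of one of the first two kinds. Then neither
endpoint has an extra edge yet; for the second kind this is because extra
edges have length at least $1$. So both points have a free stub, and $xy$ is
created.

Suppose next that $xy$ is not of these kinds, and that $x,y$ do not lie in
two different cells of $A$. Then both points have the same degrees in
$\omega^A$ as in some $\omega^I$, whose algorithm rejects the pair. Hence it
is rejected now.

Finally, suppose that $x\in I$ and $y\in J$ for distinct $I,J\in A$, and
that $xy$ is created but is not common. If $x$ had a longer common edge,
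then both $x$ and $y$ would have a free stub at this time in the algorithm
for $\omega^J$, and $xy$ would be common. The same argument applies to $y$.
This proves the claim.

By the claim, the point given by (ii) either has radius greater than $s$ in
$G(\omega^A)$ or has an extra edge. The lemma follows.
\end{proof}

For positive integers $m$ and $q$, let $B_{m,q}$ be the event that, for some
$s$, an interval of length $s$ contains $5^mq$ cells that are $s$-ready.

\begin{lemma}\label{le:few}
We have $\PP(B_{m,q})\leq(T+2)\,(C\log T/q)^m$.
\end{lemma}

\begin{proof}
Call a set $A$ of cells {\bf anchored} in a configuration if there is a left
endpoint $a$ of some cell such that every cell of $A$ contains a point $x$
with $R_x\geq|x-a|/3$. Fix $a$. By Lemma \ref{le:basic} (c), for each $r$
there are at most $6(k+1)$ such points with $r\leq|x-a|<2r$. Hence at most
$C\log T$ cells contain such a point. So in any configuration the number of
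anchored sets of size $m$ is at most $(T+2)(C\log T)^m$.

Suppose that $B_{m,q}$ occurs, and let $W_0$ be a set of $5^mq$ cells that
witnesses this. For $i=1,\dots,m$, split $W_{i-1}$ from left to right into
five parts with equally many cells. Let $W_i$ be a part of smallest
diameter, and let $F_i$ be a part separated from $W_i$ by exactly one other
part. The sets $F_i$ are disjoint, each has at least $q$ cells, and
$\dist(F_i,W_i)\geq\diam W_i$.

Choose any $I_i\in F_i$, and put $A=\{I_1,\dots,I_m\}$ and
$d_i=\dist(I_i,W_i)$. Then
\[
1\leq\diam W_i\leq d_i\leq\diam W_{i-1}\leq s .
\]
In particular $d_1\geq\dots\geq d_m$. Since $I_j\in W_i$ for $j>i$, the
distance from $I_i$ to the other cells of $A$ is at least $d_i$. By Lemma
\ref{le:simultaneous}, $I_i$ contains a point $x$ with radius at least $d_i$
in $G(\omega^A)$. If $a$ is the left endpoint of a cell of $W_m$, then
$|x-a|\leq1+d_i+\diam W_i\leq3d_i$. Thus $A$ is anchored in $\omega^A$.

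There are at least $q^m$ choices of $A$. Using (\ref{eq:swap}), we obtain
\begin{align*}
q^m\,\PP(B_{m,q})&\leq\sum_{|A|=m}\PP(A\text{ is anchored in }\omega^A)\\
&=\sum_{|A|=m}\PP(A\text{ is anchored in }\omega)
\leq(T+2)(C\log T)^m.\qedhere
\end{align*}
\end{proof}

\subsection{Isolating a vertex}

Since $\mu$ need not charge $1$ or $2$, we need a device for absorbing one
stub. A {\bf plug} in an interval of length $\rho$ consists of five points
of degree $3$, three in the first tenth of the interval and two in the last
tenth. Run on a plug alone, the algorithm first forms a triangle and an
edge. The three stubs left in the triangle are then matched to three of the
four stubs left in the pair. So exactly one stub remains free.

\begin{proof}[Proof of Proposition \ref{prop:isolated}]
Fix $\eta\in(0,1)$.

\medskip\noindent{\bf Step 1: the edges to be removed.}
Call $\omega$ {\bf good} if the sum of its degrees is odd, it has no points
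within distance $1$ of $0$ or $T$, and no interval of length $1$ contains
more than $\eta\log T$ of its points. Since $\PP(D=3)>0$, the probability of
this tends to $e^{-2}/2$.

For good $\omega$, let $z$ be the leftmost point with a free stub in
$G(\omega)$. Call an edge $xy$ of $G(\omega)$ {\bf cut} if
\[
|x-y|\geq\min\{|x-z|,|y-z|\},
\]
and {\bf uncut} otherwise. By the triangle inequality,
\begin{equation}\label{eq:cut}
\text{a cut edge at $x$ has length at least $|x-z|/2$.}
\end{equation}
Let $V$ consist of the points with a free stub and the endpoints of cut
edges. Since $R_z=\infty$, every $x\neq z$ with $R_x\geq|x-z|$ is adjacent
to $z$. So $V$ lies within graph distance $2$ of $z$. As $z$ has at most
$k-1$ neighbours, $|V|\leq k^2$.

Put $\delta=1/(4k^2)$. For uniformly random $\theta$, all cell boundaries
are at distance at least $\delta$ from $V$ with probability at least $1/2$.
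We can therefore fix a deterministic $\theta=\theta(T)$ such that, with
probability at least $c$, the configuration $\omega$ is good and $V$ has
this property. Consider such an $\omega$ in Steps 2--4.

\medskip\noindent{\bf Step 2: rebuilding the configuration.}
At most $k^2\eta\log T$ pairs $(v,x)\in V\times\omega$ satisfy
$|v-x|<\delta$. Hence among the numbers $\delta\,100^{-j}$, $j\geq1$, we can
choose $\rho\geq cT^{-C\eta}$ such that no such pair has
$\rho\leq|v-x|<100\rho$. The {\bf cluster} of $v\in V$ is the set of points
at distance less than $\rho$ from $v$. Any two clusters are equal or
disjoint, and each cluster is at distance more than $99\rho$ from all other
points. Choose one point $v\in V$ in each cluster as its centre.

For a cluster $Q$ and $x\in Q$, let $e_x$ be the number of uncut edges from
$x$ to points outside $Q$. Put
\[
Q^*=\{x\in Q:e_x\geq1\},\qquad d_x=|Q^*|-1+e_x\quad(x\in Q^*).
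\]
The points of $Q^*$ have radius greater than $99\rho$, so they are pairwise
adjacent in $G(\omega)$. Hence $d_x\leq D_x\leq k$. If $z\in Q$, then every
edge leaving $Q$ is cut, so $Q^*$ is empty.

We make the following changes for each cluster $Q$, with centre $v$.
\begin{itemize}
\item Delete all points of $Q\setminus Q^*$ other than $z$.
\item Give each $x\in Q^*$ the degree $\max\{d_x,3\}$. By assumption, this
value has positive probability under $\mu$.
\item For each $x\in Q^*$ with $d_x<3$, add $3-d_x$ plugs, placed in the
intervals $[v-11\rho,v-10\rho]$ and $[v+10\rho,v+11\rho]$ as follows. Note
that $|Q^*|\leq2$ here. If $|Q^*|=2$, then $d_x=2$, and we use the left
interval for the left point of $Q^*$ and the right interval for the right
point. If $Q^*=\{x\}$, we use the right interval when $d_x=2$ and both
intervals when $d_x=1$.
\end{itemize}
Any configuration $\omega'$ obtained in this way is called {\bf rebuilt}.
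The changes for a cluster take place in $[0,T]$, within one cell, and at
distance at least $89\rho$ from the boundary of that cell. Let $A$ be the
set of cells that meet $V$, so that $|A|\leq k^2$.

Given $\omega$, we have $\omega^A$ rebuilt if each of at most
$k^2\eta\log T$ points is treated in a prescribed way, and the points added
in the cells of $A$ form exactly the required plugs. Each treatment has
probability at least $c$, and the requirement on the added points has
probability at least $(c\rho^{10})^{k^2}$. Averaging over $\omega$, we get
\begin{equation}\label{eq:forward}
\PP(\omega\text{ is as in Step 1 and }\omega^A\text{ is rebuilt})
\geq cT^{-C_1\eta}.
\end{equation}

\medskip\noindent{\bf Step 3: the point $z$ is isolated in $G(\omega')$.}
Let $H'$ be the graph on $\omega'$ with the following edges: the uncut edges
that do not lie inside a cluster; all pairs inside each $Q^*$; the edges
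that each plug forms on its own; and an edge from the free stub of each plug
to the point $x$ for which the plug was added. In $H'$ the point $z$ has no
edges, and all other stubs are used. Write $R'_x$ for the length of the
longest edge of $H'$ at $x\neq z$.

We check the condition of Lemma \ref{le:basic} (b). If $x\neq z$ is a point
retained from $\omega$, then its longest edge in $H'$ is an uncut edge of
$G(\omega)$. Therefore
\begin{equation}\label{eq:radii}
R'_x\leq R_x\qquad\text{and}\qquad R'_x<|x-z|.
\end{equation}
The second inequality deals with the pair $x,z$. If $x,y\neq z$ are retained
points with $|x-y|\leq\min\{R'_x,R'_y\}$, then by (\ref{eq:radii}) $xy$ is an
uncut edge of $G(\omega)$, and so it belongs to $H'$. Pairs inside a plug
satisfy the condition by construction. Finally, four of the points of a plug
have $R'\leq\rho$, which is less than their distance to any point outside
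the plug. The fifth is joined to its nearest point outside the plug, at
distance less than $12\rho$. Hence $H'=G(\omega')$.

\medskip\noindent{\bf Step 4: the changed cells are ready.}
Suppose that $\omega^A=\omega'$ is rebuilt. Let $I\in A$ and
$0<s<\dist(I,z)/2$. We show that $I$ is $s$-ready for the exchanged pair
$(\omega^A,\widetilde\omega^A)$. This amounts to comparing $G(\omega')$ with
$G(\omega'')$, where $\omega''$ agrees with $\omega$ in $I$ and with
$\omega'$ elsewhere.

Let $H''$ consist of the edges of $G(\omega)$ inside $I$ and the edges of
$H'$ not inside $I$, in both cases keeping only those of length at most $s$.
A point outside $I$ has the same edges in $H''$ as in $H'$, up to length
$s$. By (\ref{eq:cut}), no point of $I$ has a cut edge of length at most
$s$. Thus a point of $I$ has the same edges in $H''$ as in $G(\omega)$, up
to length $s$.

It follows that the condition of Lemma \ref{le:basic} (b) holds for $H''$
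for pairs inside $I$ and for pairs outside $I$. Let $x\in I$ and $y\notin I$
with $|x-y|\leq s$, and suppose that neither point has all its stubs used by
shorter edges of $H''$. Then $y\neq z$, and $R_x\geq|x-y|$ and
$R'_y\geq|x-y|$. The point $y$ is not in a plug, since such points have
$R'<12\rho$ and are at distance at least $89\rho$ from other cells. By
(\ref{eq:radii}), $xy$ is an edge of $G(\omega)$, and hence of $H''$.

So $H''$ consists of the edges of $G(\omega'')$ of length at most $s$, which
gives (i) in the definition of readiness. The cell $I$ contains a point of
$V$, which has a free stub or a cut edge in $G(\omega)$. By (\ref{eq:cut})
its stubs are not all used in $H''$, which gives (ii).

\medskip\noindent{\bf Step 5: counting.}
For a fixed set $A$ of cells, let $E_A$ be the event that $G(\omega)$ has an
isolated vertex $z$, and that every $I\in A$ with $\dist(I,z)\geq12$ is
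$(\dist(I,z)/3)$-ready. By Steps 3 and 4, on the event in
(\ref{eq:forward}) there is a set $A$ of at most $k^2$ cells such that
$(\omega^A,\widetilde\omega^A)\in E_A$. A union bound and (\ref{eq:swap})
give
\[
cT^{-C_1\eta}\leq\sum_{|A|\leq k^2}\PP(E_A).
\]

Recall that there is at most one isolated vertex $z$. For $r\geq12$, the
cells at distance in $[r,2r)$ from $z$ can be divided into a bounded number
of sets of diameter at most $r/3$. Hence, outside $B_{m,q}$, at most
$C5^mq\log T$ cells can belong to a set $A$ for which $E_A$ occurs.
Consequently
\[
cT^{-C_1\eta}\leq(C5^mq\log T)^{k^2}\,\pi(T)+(T+3)^{k^2}\,\PP(B_{m,q}).
\]
Take $q=\lceil T^\eta\rceil$, and fix $m$ with $\eta m>k^2+2+C_1\eta$. By
Lemma \ref{le:few} the last term is $o(T^{-C_1\eta})$. Therefore
$\pi(T)\geq T^{-(C_1+k^2+1)\eta}$ for large $T$. Since $\eta$ was arbitrary,
the proof is complete.
\end{proof}

\section{Non-percolation for bounded degrees}\label{sect:non-perc}

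We now pass from the half-line to the line. The following criterion needs no
assumption on $\mu$ other than bounded support.

\begin{prop}\label{prop:criterion}
Let $d=1$ and $\PP(D\leq k)=1$. If
$\limsup_{t\to\infty}U(t)/t^\gamma=\infty$ for some $\gamma>0$, then a.s.\
all components of $G$ are finite.
\end{prop}

Under the hypothesis of the proposition, the blocks of Section
\ref{sect:sealed} form an infinite i.i.d.\ sequence. Let $G^+$ be the union
of their graphs. This is a stable multi-matching of the points in
$(0,\infty)$ in which every block is a union of finite components. Denote its
radii by $R^+_x$; parts (a) and (c) of Lemma \ref{le:basic} hold for them.
We will show that, with probability bounded away from zero, the edges of $G$
and $G^+$ of length at most $\tau$ agree beyond a distance of order $\tau$
from the origin.

A {\bf discrepancy} is an edge that has at least one positive endpoint and
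belongs to exactly one of $G$ and $G^+$.

\begin{lemma}\label{le:chain}
Almost surely, every discrepancy is the last term of a finite sequence of
discrepancies with strictly increasing lengths, in which consecutive edges
share an endpoint and the first edge has a negative endpoint.
\end{lemma}

\begin{proof}
Let $xy$ be a discrepancy with $x,y>0$. In the graph that lacks $xy$, one of
the endpoints, say $x$, has $D_x$ edges shorter than $|x-y|$. In the other
graph it has at most $D_x-1$. So there is a shorter discrepancy at $x$. We
repeat this until we reach a negative endpoint. The edges obtained cannot
pass over an interval without points that is longer than $|x-y|$, and a.s.\
there are such intervals arbitrarily far to the right. Thus only finitely
many edges are available, and the procedure stops.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
By considering record values of $U(t)/t^\gamma$, we find arbitrarily large
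$t$ such that
\begin{equation}\label{eq:record}
U(s)\leq(s/t)^\gamma\,U(t)\qquad\text{for }1\leq s\leq t.
\end{equation}
Fix such a $t$. Let $m$ be a large integer and let $\delta\in(0,1)$ be
small; both will be chosen independently of $t$. Let $\tau=2^n$ be the power
of $2$ in $(\delta t/2,\delta t]$.

We reveal blocks from left to right in stages $0,1,\dots,n$, and write $b_i$
for the position at which stage $i$ ends. Stage $0$ ends with the first
block that contains no points. Such a block has length $1$, and the expected
number of blocks in this stage is $e$. For $i\geq1$, stage $i$ consists of
$2m_i$ consecutive {\bf groups}, where $m_i=m+n-i$, and a group is formed by
taking blocks until their total length exceeds $2^i$. The groups of stage
$i$ are i.i.d., and the expected number of blocks in each is $U(2^i)$.

\medskip\noindent{\bf Stopping the discrepancies.}
Consider stage $i\geq1$. For $j=1,\dots,m_i$, let $a_j$ be the boundary
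between its groups $2j-1$ and $2j$. Let $\Lambda_j$ be the set of distances
$y-x$ over pairs of points satisfying
\[
x<a_j<y,\qquad y-x\leq2^i,\qquad R^+_x>2^{i-1},\qquad R^+_y>2^{i-1}.
\]
The set $\Lambda_j$ is determined by the two groups adjacent to $a_j$, so
$\Lambda_1,\dots,\Lambda_{m_i}$ are i.i.d. By Lemma \ref{le:basic} (c), each
has at most $K=4(k+1)^2$ elements. Say that stage $i$ {\bf leaks} if there
are $\lambda_j\in\Lambda_j$ with $\lambda_1<\dots<\lambda_{m_i}$.

Pad each $\Lambda_j$ with zeros to a list of length $K$, and select an entry
from each list uniformly and independently. The selected entries are i.i.d.,
so they are strictly increasing with probability at most $1/m_i!$. Given a
leak, they are strictly increasing with probability at least $K^{-m_i}$.
Hence stage $i$ leaks with probability at most $K^{m_i}/m_i!$. We fix $m$ so
large that $\sum_{j\geq m}K^j/j!\leq1/4$.

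We claim that, if no stage leaks, then for $i=0,\dots,n$,
\begin{equation}\label{eq:front}
\text{all discrepancies of length at most $2^i$ lie to the left of $b_i$.}
\end{equation}
For $i=0$ this follows from Lemma \ref{le:chain}, since an edge of length at
most $1$ cannot pass over the empty block. Assume (\ref{eq:front}) for
$i-1$, and suppose that a discrepancy of length at most $2^i$ has an
endpoint beyond $b_i$. In the sequence given by Lemma \ref{le:chain}, let
$f_j$ be the first edge with an endpoint beyond $a_j$. Then $f_j$ passes
over $a_j$. The edges $f_j$ are distinct, because $a_{j+1}-a_j>2^i$, and so
their lengths are strictly increasing.

Both endpoints of $f_j$ lie beyond $b_{i-1}$. By the induction hypothesis,
$f_j$ is longer than $2^{i-1}$, and its endpoints have the same edges of
length at most $2^{i-1}$ in $G$ and in $G^+$. These edges do not use all
their stubs, since $f_j$ is present in one of the two graphs. Thus both
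endpoints have $R^+>2^{i-1}$, and the length of $f_j$ belongs to
$\Lambda_j$. So stage $i$ leaks, a contradiction. This proves
(\ref{eq:front}).

\medskip\noindent{\bf The space used by the stages.}
Let $N$ be the total number of blocks in all the stages. It is a stopping
time for the sequence of blocks, and by (\ref{eq:record}),
\[
\E N=e+\sum_{i=1}^n2m_i\,U(2^i)
\leq e+2\delta^\gamma\,U(t)\sum_{j\geq0}(m+j)2^{-\gamma j}.
\]
Let $X_j=S_j-S_{j-1}$. Wald's identity, applied at the first renewal beyond
$t$, gives $U(t)\,\E[X_1\wedge t]\leq2t$. Applying it again at time $N$, we
get
\[
\PP(b_n>t)\leq\frac1t\,\E\sum_{j=1}^N(X_j\wedge t)\leq\frac{2\,\E N}{U(t)}.
\]
We fix $\delta$ so small that this is at most $1/4$ for all large $t$
satisfying (\ref{eq:record}). With probability at least $1/2$, then, no
stage leaks and $b_n\leq t$. This event is determined by the first $N$
blocks.

\medskip\noindent{\bf A long interval of finite components.}
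A closed interval of length $\tau$ contains on average at most $U(\tau)$
renewals, so $U(t)\leq(3/\delta)\,U(\tau)$. Fix $\varepsilon\in(0,\delta/2)$
with $\varepsilon^\gamma\leq\delta/6$. For large $t$, (\ref{eq:record})
gives $U(\varepsilon t)\leq U(\tau)/2$. Thus the expected number of renewals
in $(\varepsilon t,\tau]$ is at least $U(\tau)/2$. Given that there is one,
the expected number is at most $U(\tau)$. So there is one with probability
at least $1/2$.

Apply this to the blocks after $b_n$. We conclude that, with probability at
least $1/4$, no stage leaks, $b_n\leq t$, and there is a renewal
$b\in(b_n+\varepsilon t,\,b_n+\tau]$. On this event, all edges of $G^+$ at
points of $(b_n,b)$ stay inside that interval and are shorter than $\tau$.
By (\ref{eq:front}) they are also edges of $G$, and they use all the stubs
of these points. Hence $[0,2t]$ contains an interval of length
$\varepsilon t$ that meets no infinite component of $G$. This holds with
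probability at least $1/4$ for arbitrarily large $t$.

If $\mu$ percolated, the points in infinite components would form a
translation-invariant ergodic point process of positive intensity. By the
ergodic theorem, the longest subinterval of $[0,2t]$ avoiding them would
a.s.\ have length $o(t)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (a)]
Proposition \ref{prop:isolated} and Lemma \ref{le:conv} give
$U(n)\geq n^{1/2-o(1)}$. So Proposition \ref{prop:criterion} applies with
$\gamma=1/4$.
\end{proof}

\section{Percolation for power-law tails}\label{sect:perc}

Here $d\geq1$ is arbitrary and the degrees are unbounded. The idea is that
the neighbours of a vertex at any one scale form a bounded number of
cliques. So a vertex whose degree is much larger than the cliques around it
must have a long edge.

\begin{proof}[Proof of Theorem \ref{th:main} (b)]
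Write $F(n)=\PP(D\geq n)$, and let $c$ and $C$ denote positive constants
depending on $\mu$ and $d$. The hypothesis implies that, for some $\beta>0$,
\begin{equation}\label{eq:doubling}
F(n')\geq c\,(n/n')^\beta F(n)\qquad\text{for }n'\geq n\geq1.
\end{equation}
Let $t=2^j$, let $v$ be the volume of the ball $B(0,5t)$, and let $h$ be the
least positive integer with $vF(h)\leq h$. By (\ref{eq:doubling}) we have
$h\geq(cv)^{1/(1+\beta)}$, so $h$ grows exponentially in $j$. By Poisson
tail bounds and the Borel--Cantelli lemma, a.s.\ the following hold for all
large $j$.
\begin{itemize}
\item[(i)] The ball $B(0,5t)$ contains at most $2h$ points of degree at
least $h$. Hence it contains no clique of $G$ with more than $2h$ vertices.
\item[(ii)] No unit ball centred in $B(0,t)$ contains more than $h$ points.
\end{itemize}

Let $x$ be a point in $B(0,t)$ and let $r\in\{1,2,4,\dots,2t\}$. The annulus
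$\{y:r\leq|y-x|<2r\}$ can be covered by $C$ sets of diameter at most $r$.
The neighbours of $x$ in one of these sets have radius at least $r$, so they
form a clique. By (i) and (ii), $x$ has at most $M=\lceil Cjh\rceil$
neighbours at distance less than $4t$. Thus $D_x>M$ implies $R_x\geq4t$.

By the minimality of $h$, we have $vF(h-1)>h-1$ for large $j$. Together with
(\ref{eq:doubling}), this shows that the expected number of points in
$B(0,t)$ of degree greater than $M$ is at least $chj^{-\beta}$. Using
Borel--Cantelli again, a.s.\ for all large $j$ there is a point
$x_j\in B(0,2^j)$ with $R_{x_j}\geq2^{j+2}$. Since
$|x_{j+1}-x_j|\leq3\cdot2^j$, consecutive points $x_j$ are equal or
adjacent. Infinitely many of them are distinct, because every radius is
finite. So they lie in an infinite component.
\end{proof}

\section{Open problems}\label{sect:further}

\paragraph{Gaps in the support.}
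We expect that on the line no bounded law with an odd atom percolates. By
Proposition \ref{prop:criterion} and Lemma \ref{le:conv}, it would be enough
to show that $\pi(T)\geq T^{-1+\varepsilon}$ for some $\varepsilon>0$ and all
large $T$. The assumption that all of $3,\dots,k$ are possible degrees is
used only in Step 2 of the proof of Proposition \ref{prop:isolated}. If
$Q^*$ has three or more points, then a plug placed outside the cluster
attaches to an outer point, and we lower the degrees of the inner points
directly instead. Can such clusters be shown to be negligible?

\paragraph{Even degrees and monotonicity.}
When all degrees are even, the parity argument that starts our proof is not
available. Is $D\equiv2$ the only bounded law that percolates on the line?
A proof that it does percolate, as the evidence in \cite{DHP} indicates,
would combine with Theorem \ref{th:main} (a) for $D\equiv3$ to show that
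percolation is not preserved under stochastic domination. That would settle
the last question in \cite{DHH}.

\paragraph{Light tails.}
The two parts of Theorem \ref{th:main} leave open all unbounded laws whose
tails decay faster than every power. Does the Poisson distribution,
conditioned to be positive, fail to percolate on the line for every value of
its parameter? Is there a phase transition within the family of geometric
distributions?

\begin{thebibliography}{10}

\bibitem{AN} Aizenman, M. and Newman, C. M. (1986): Discontinuity of the
percolation density in one dimensional $1/|x-y|^2$ percolation models,
\emph{Comm. Math. Phys.} \textbf{107}, 611--647.

\bibitem{BFH} Bj\"orklund, J., Falgas-Ravry, V. and Holmgren, C. (2015): On
percolation in one-dimensional stable Poisson graphs, \emph{Electron.
Commun. Probab.} \textbf{20}, no.\ 50; arXiv:1411.6688.

\bibitem{BDG} Bray, A. J., Derrida, B. and Godr\`eche, C. (1994):
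Non-trivial algebraic decay in a soluble model of coarsening,
\emph{Europhys. Lett.} \textbf{27}, 175--180.

\bibitem{DHH} Deijfen, M., H\"aggstr\"om, O. and Holroyd, A. E. (2012):
Percolation in invariant Poisson graphs with i.i.d.\ degrees, \emph{Ark.
Mat.} \textbf{50}, 41--58; arXiv:1002.1943.

\bibitem{DHP} Deijfen, M., Holroyd, A. E. and Peres, Y. (2011): Stable
Poisson graphs in one dimension, \emph{Electron. J. Probab.} \textbf{16},
1238--1253; arXiv:1101.3716.

\bibitem{GS} Gale, D. and Shapley, L. S. (1962): College admissions and the
stability of marriage, \emph{Amer. Math. Monthly} \textbf{69}, 9--15.

\bibitem{GL} Gracar, P. and Lees, B. (2026): Rainbow percolation,
arXiv:2608.12954.

\bibitem{HM} H\"aggstr\"om, O. and Meester, R. (1996): Nearest neighbor and
hard sphere models in continuum percolation, \emph{Random Structures
Algorithms} \textbf{9}, 295--315.

\bibitem{HPPS} Holroyd, A. E., Pemantle, R., Peres, Y. and Schramm, O.
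(2009): Poisson matching, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
\textbf{45}, 266--287.

\bibitem{NS} Newman, C. M. and Schulman, L. S. (1986): One dimensional
$1/|j-i|^s$ percolation models: the existence of a transition for
$s\leq2$, \emph{Comm. Math. Phys.} \textbf{104}, 547--571.

\end{thebibliography}
\end{document}
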